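\documentclass{svjour3}
\usepackage{amsmath,amssymb,bm}
\begin{document}

\title{Locking and Ejection of a Half-Quantum Vortex in a Spin-Orbit Coupled Bose-Einstein Condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Weak Raman coupling produces density stripes in a miscible two-component Bose-Einstein condensate (BEC), and a vortex in only one component (a half-quantum vortex) is a dislocation of these stripes. Fetter predicted that some orbits of a half-quantum vortex leave a trapped condensate~\cite{Fett15}, but his trial function has no stripes. I derive the equations of motion in the stripe phase of a large condensate, to first order in the Rabi frequency $\Omega$. The Raman energy is a periodic potential for the core. It can lock the vortex to the sliding stripes, which gives the vortex a mass $2NM(v_R/c_s)^2$ along the Raman beams. Here $NM$ is the mass of the whole condensate, $v_R=\hbar k_0/M$ is the recoil velocity, and $c_s$ is the speed of spin sound. The motion changes qualitatively at $\lambda=1$, where $\lambda\approx(v_R/c_s)^2\ln(R/\xi_s)$ for condensate radius $R$ and spin healing length $\xi_s$. I prove three results for these equations. First, a central vortex becomes unstable when $\Omega$ is of the order of its precession frequency $\omega_0$, and it regains stability at larger $\Omega$ if and only if $\lambda<1$. Second, locked orbits near the center are ellipses of frequency $\omega_0/\sqrt{1-\lambda}$ for $\lambda<1$, whereas for $\lambda>1$ almost every locked orbit runs toward the edge along the Raman axis. Third, for $\lambda>1$ and a sufficiently strong lock, the fraction of a smooth ensemble that reaches a given outer radius within a fixed number of periods is of exact order $(k_0R)^{-1/2}$.
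\end{abstract}

\section{Introduction}\label{intro}

This article asks when Raman-induced spin-orbit coupling~\cite{Lin11} drives a half-quantum vortex away from the center of a trapped Bose-Einstein condensate (BEC). The motivation is Fetter's variational analysis~\cite{Fett15,Fett14}. He found uniform precession when the two components have equal circulation. When only one component circulates, he found displaced energy contours, some of which cross the boundary. The analysis was intended for the miscible regime of small Rabi frequency, and it holds the populations and the relative phase fixed.

In the miscible regime, however, the condensate has stripes, and the relative phase specifies their position. Section~\ref{stripes} reviews this structure and finds the inertia of a sliding stripe pattern. Section~\ref{earlier} summarizes what is known about vortices in this phase.

Section~\ref{theory} replaces the trial function by perturbation theory about the precessing vortex of the uncoupled mixture. The result is a Hamiltonian system for the vortex and the stripes together, with coefficients fixed by the parameters of the gas. This step is an asymptotic expansion whose errors I estimate by power counting.

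Section~\ref{dynamics} treats that system rigorously. The main results are the stability criterion (\ref{criterion}), the ejection threshold $\lambda=1$ for the locked motion (\ref{locked}), and the two-sided bound (\ref{fraction}) on the ejected fraction. Together they say which orbits move outward, in which direction, how fast, and how many of them there are.

\section{Raman Coupling and Sliding Stripes}\label{stripes}

Consider $N$ atoms of mass $M$ in an axisymmetric two-dimensional harmonic trap. At zero detuning, the single-particle Hamiltonian is
\begin{equation}\label{H0}
H_0=\frac{p^2}{2M}+V_{\rm tr}(r)+\frac{\hbar\Omega}{2}
\begin{pmatrix}0&e^{iqx}\\ e^{-iqx}&0\end{pmatrix},\qquad q=2k_0 .
\end{equation}
The rotation $\exp(ik_0x\sigma^z)$ converts it to the usual spin-orbit form. I keep the form (\ref{H0}), in which both components have uniform phase at $\Omega=0$.

The Gross-Pitaevskii (GP) Lagrangian for $\Psi=(\psi_1,\psi_2)$ is $L={\cal T}-E_0-E_\Omega$, where ${\cal T}={\rm Re}\int d^2r\,i\hbar\Psi^\dagger\partial_t\Psi$ and
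\begin{align}
E_0&=\int d^2r\left[\frac{\hbar^2|\bm\nabla\Psi|^2}{2M}+V_{\rm tr}|\Psi|^2
+\frac g2\left(|\psi_1|^4+|\psi_2|^4\right)+g_{12}|\psi_1|^2|\psi_2|^2\right],\\
E_\Omega&=\hbar\Omega\,{\rm Re}\,{\cal S},\qquad
{\cal S}=\int d^2r\,e^{iqx}\psi_1^*\psi_2 .\label{overlap}
\end{align}
I take a fixed ratio $|g_{12}|/g<1$. In the Thomas-Fermi (TF) limit, each component of the balanced mixture has density $n(r)=n_0(1-r^2/R^2)$, so that $N=\pi R^2n_0$. The central speed of spin sound and the spin healing length are given by
\begin{equation}
Mc_s^2=(g-g_{12})n_0,\qquad \xi_s=\frac{\hbar}{\sqrt2\,Mc_s}.
\end{equation}
With $v_R=\hbar k_0/M$ and $E_R=\frac12Mv_R^2$, the expansion parameters are
\begin{equation}
\epsilon=\frac{M\Omega}{\hbar q^2}=\frac{\hbar\Omega}{8E_R}\ll1,\qquad K=qR\gg1,
\end{equation}
and I assume $q\xi_s\lesssim1$.

The Raman term adds to each component a copy of the other, with amplitude of order $\epsilon$ and wave number $\pm q$. Interference then modulates the density in proportion to $\cos(qx+\eta)$, where $\eta=\theta_2-\theta_1$ is the relative phase. These are the stripes~\cite{Ho11,Li12}, which have been seen by Bragg scattering~\cite{Li17} and by direct imaging~\cite{Chis24}. Define their position $X$ by
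\begin{equation}\label{X}
\eta=\tfrac12\pi-qX .
\end{equation}

Geier {\it et al.}~\cite{Geie21,Geie23} showed that a population imbalance makes the stripes slide. The associated inertia is easy to find. Let $Z=\frac12(N_1-N_2)$. The spin part of the interaction energy density is $\frac14(g-g_{12})(n_1-n_2)^2$. A small imbalance therefore spreads uniformly over the area $\pi R^2$ and costs the energy $Mc_s^2Z^2/N$. Up to a total derivative, ${\cal T}=\hbar Z\dot\eta$. Variation with respect to $Z$ gives
\begin{equation}\label{pol}
\frac{N_1-N_2}{N}=-\frac{2v_R\dot X}{c_s^2},
\end{equation}
and substitution yields
\begin{equation}\label{mass}
\hbar Z\dot\eta-\frac{Mc_s^2Z^2}{N}=\frac12M_*\dot X^2,\qquad
M_*=2NM\left(\frac{v_R}{c_s}\right)^2 .
\end{equation}
Note that $M_*$ is extensive and independent of $\Omega$.

\section{Earlier work on half-quantum vortices with Raman coupling}\label{earlier}

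Fetter's trial function~\cite{Fett15,Fett14} gives both components a common wave number in the spin-orbit frame. In the frame of Eq.~(\ref{H0}), they then counterflow at speed $2v_R$, and minimization leaves only a fraction $\epsilon^2$ of the atoms in one of them. The resulting tilt of the vortex energy is of second order in $\Omega$. Kasamatsu~\cite{Kasa15} pointed out that this function describes the plane-wave phase rather than the stripe phase.

Reference~\cite{Kasa15} is the closest earlier work. It identified the half-quantum vortex as a dislocation (see also~\cite{Jian11}) and solved the GP equations numerically for $g_{12}/g=0.995$ and $k_0R\approx20$, where $\xi_s$ is comparable to $R$. A central vortex was stable, while a sufficiently displaced one spiraled out as a vortex entered the other component. Kasamatsu concluded that the Rabi energy is nearly negligible and that the dynamics resembles that of an ordinary mixture, where a central vortex is stable for $g>g_{12}$~\cite{Skry00}. I find different behavior when the core is no larger than the stripe spacing.

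Several ingredients used below are familiar elsewhere. A dislocation feels a periodic Peierls-Nabarro potential~\cite{Peie40,Hock21}, and the density modulation of a dipolar supersolid pins vortices~\cite{Poli23}. Vortices acquire mass from a filled core~\cite{Rich21} or from sound modes~\cite{Yoo24}, although those masses are not proportional to the area of the cloud. For $k_0=0$, the Rabi coupling instead attaches a domain wall to the vortex~\cite{Cald17}. Finally, the locking studied here is a relative of surfatron motion, in which a magnetized charge is trapped by a short wave~\cite{Kats83,Neis06}. In the present case, the particle also accelerates the wave.

\section{Theory of a half-quantum vortex in the stripe phase}\label{theory}

\subsection{vortex dynamics without Raman coupling}

For $\Omega=0$, a vortex in component 1 precesses rigidly at a radius $r_0$ with a frequency $\omega(r_0)$. These solutions form a family
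\begin{equation}\label{family}
\psi_1=e^{i(\theta_1+\phi_0)}\Phi_1(r,\phi-\phi_0),\qquad
\psi_2=e^{i\theta_2}\Phi_2(r,\phi-\phi_0),
\end{equation}
where $\Phi_j$ depends on $r_0$ and $Z$ and obeys $\Phi_j(r,-\phi)=\Phi_j^*(r,\phi)$. The factor $e^{i\phi_0}$ makes $\eta=\theta_2-\theta_1$ the relative phase at the core, in the sense of Eq.~(\ref{core}) below. I make the usual TF assumption that this family is dynamically stable and that all other modes have frequencies of order $c_s/R$ or higher.

Write the full state as a member of (\ref{family}) plus a correction that is symplectically orthogonal to the family. Because the family consists of solutions, the $\Omega=0$ action has no term linear in this correction. The correction is therefore of order $\Omega$ and affects the action only at order $\Omega^2$. To first order, it suffices to evaluate $L$ on (\ref{family}).

The reflection symmetry of $\Phi_j$ removes the terms in $\dot r_0$ and $\dot Z$ from $\cal T$. Up to a total derivative,
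\begin{equation}
{\cal T}=\hbar Z\dot\eta-\ell\,\dot\phi_0,\qquad \ell=\hbar N_1-L_z .
\end{equation}
The phase of $\psi_1$ winds only on circles with $r>r_0$. In the TF limit, $\ell/\hbar$ is thus the number of atoms of component 1 inside $r_0$, and
\begin{equation}
\ell'(r_0)=G(r_0)\,r_0,\qquad G=2\pi\hbar n .
\end{equation}
Apart from a constant, the energy is $E(r_0)+Mc_s^2Z^2/N$. Variation with respect to $r_0$ gives $E'=-G\omega r_0$. I have omitted corrections of relative order $Z/N$ to $\ell$ and $E$.

Define $\Lambda$ by $\omega_0=\omega(0)=\Lambda\hbar/(MR^2)$. With logarithmic accuracy~\cite{Fett09},
\begin{equation}\label{log}
\Lambda\approx\ln\frac{R}{\xi_s},\qquad \omega(r_0)\approx\frac{\omega_0}{1-r_0^2/R^2}.
\end{equation}
The thresholds below can be expressed through $\omega_0$ itself and do not rely on this approximation.

\subsection{Raman energy of the vortex}

Let $(\rho,\alpha)$ be polar coordinates about the vortex position $(x_0,y_0)$. For $\rho\ll R$,
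\begin{equation}\label{core}
\psi_1^*\psi_2\approx n(r_0)\,e^{i\eta}f_1(\rho)f_2(\rho)\,e^{-i\alpha},
\end{equation}
where $f_j$ are the core profiles in a uniform mixture of the local density. They satisfy $1-f_1f_2=O(\xi_s^2/\rho^2)$.

Away from the core, $e^{iqx}$ is the only rapidly varying factor in $\cal S$, and each integration by parts in $x$ gains a factor $1/(q\rho)$. The surface does not contribute either, because its thickness $\sim(\xi_s^2R)^{1/3}$ greatly exceeds $1/q$ in the limit considered below. Hence $\cal S$ comes from $\rho\lesssim1/q$. There Eq.~(\ref{core}) holds with relative error $O(\Lambda/K)$, which arises from the background gradients.

The required integrals are
\begin{equation}
\int_0^{2\pi}\!d\alpha\,e^{iq\rho\cos\alpha-i\alpha}=2\pi iJ_1(q\rho),\qquad
\lim_{a\to0^+}\int_0^\infty\!\rho\,d\rho\,J_1(q\rho)e^{-a\rho}=\frac1{q^2}.
\end{equation}
With Eq.~(\ref{X}), they give ${\cal S}=-2\pi nFq^{-2}e^{i\Theta}$, where $\Theta=q(x_0-X)$ and
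\begin{equation}\label{F}
F=1-q^2\int_0^\infty\rho\,d\rho\,(1-f_1f_2)J_1(q\rho).
\end{equation}
The Raman energy is therefore the Peierls-Nabarro potential
\begin{equation}\label{PN}
E_\Omega=-U(r_0)\cos\Theta,\qquad U=\frac{2\pi\hbar\Omega\,nF}{q^2}.
\end{equation}
It is of first order in $\Omega$ and contains no smooth term in $\cos\phi_0$ or $\sin\phi_0$.

The integral in Eq.~(\ref{F}) converges absolutely, and $F=1+O(q^2\xi_s^2)$ for a small core. As an illustration, the standard approximation $f_1=\rho/(\rho^2+2\xi_s^2)^{1/2}$, $f_2=1$ for $g_{12}=0$ gives the central value
\begin{equation}\label{Pade}
F_0\approx(1+\sqrt2\,q\xi_s)\,e^{-\sqrt2\,q\xi_s}.
\end{equation}
The potential is thus negligible for a very large core, consistent with Ref.~\cite{Kasa15}. I assume $F>0$ in the region of interest.

\subsection{equations of motion and their accuracy}\label{accuracy}

Combining these terms gives
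\begin{equation}\label{Lred}
L=-\ell(r_0)\dot\phi_0-E(r_0)+\tfrac12M_*\dot X^2+U(r_0)\cos q(x_0-X).
\end{equation}
As a check, the equation for $X$ and Eq.~(\ref{pol}) give $\dot N_1=-(U/\hbar)\sin\Theta$. This agrees with the exact GP relation $\dot N_1=\Omega\,{\rm Im}\,{\cal S}$.

Now use $R$ and $1/\omega_0$ as the units of length and time. Write ${\bf u}=(x,y)$ for the vortex position, $u=|{\bf u}|$, and $V=\dot X$. Define the radial functions
\begin{equation}
\gamma=\frac{n}{n_0},\qquad \nu=\frac{\omega}{\omega_0},\qquad \beta=\frac{F\Omega}{K\omega_0},
\end{equation}
and the constants
\begin{equation}\label{lambda}
\lambda=\frac{M_*\omega_0}{2\pi\hbar n_0}=\Lambda\left(\frac{v_R}{c_s}\right)^2,\qquad
b=\beta(0)=\frac{\epsilon F_0K}{\Lambda}.
\end{equation}
The parameter $b$ compares the Peierls-Nabarro force with the force from the trap. The Euler-Lagrange equations are
\begin{equation}\label{eom}
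\dot x=-\tilde\nu y,\qquad
\dot y=\tilde\nu x-\beta\sin\Theta,\qquad
\lambda\dot V=\gamma\beta\sin\Theta,\qquad
\dot\Theta=K(\dot x-V),
\end{equation}
where $\tilde\nu=\nu+(\gamma\beta)'\cos\Theta/(K\gamma u)=\nu+O(1/K)$. This Hamiltonian flow preserves the measure $\gamma\,dx\,dy\,dV\,d\Theta$.

The natural limit is $K\to\infty$ with $\lambda$ fixed and $b$ bounded, so that $\epsilon=O(\Lambda/K)$. In units of $\hbar^2n_0/M$, the retained energies are $E\sim\Lambda$ and $U\sim\epsilon$. Three effects have been omitted.

\begin{enumerate}
\item The imbalance changes $\ell$, $E$ and $U$. By Eq.~(\ref{pol}), the relative change is of order $|Z|/N=2\lambda|V|/K$.

\item The short-wavelength admixture has an energy density of order $\epsilon^2\hbar^2q^2n/M$. Since the admixture follows the local phases, this energy is independent of the vortex position at leading order. The Doppler shift in the vortex flow $v$ changes it by a fraction $Mv/(\hbar q)$, which adds a smooth energy of order $\epsilon^2K$. The core adds terms of order $\epsilon^2$.

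\item The core converts atoms between the components and is thus a point source of spin current. The stiffness of the relative phase is $\hbar^2n/(2M)$, so the source shifts the local phase by an amount of order $\epsilon\ln K$. A vortex that crosses $\sim K$ stripes per period radiates an energy of order $\epsilon^2K$ in that time. A locked vortex oscillates at a frequency of order $\sqrt\epsilon\,c_s/R$, which lies below the spin-wave spectrum.
\end{enumerate}

The relative corrections are all of order $(\ln K)^2/K$ or less. They are smaller than the effects of order $K^{-1/2}$ found below.

\section{Stability, locking and ejection}\label{dynamics}

I now study Eqs.~(\ref{eom}) with $\lambda$ fixed. The functions $\gamma$, $\nu$ and $\beta$ may be any smooth positive functions of $u^2$ for $u<1$, with
\begin{equation}\label{hyp}
\gamma(0)=\nu(0)=1,\qquad \gamma'\le0,\qquad \nu'\ge0 .
\end{equation}
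Equation~(\ref{log}) corresponds to $\gamma=w$ and $\nu=1/w$, where $w=1-u^2$. All estimates refer to a closed disk of radius less than 1. The positive constants $c$ and $C$ are independent of $K$.

\subsection{stability of a central vortex}

The equilibria have $x=y=V=0$ and $\Theta=0$ or $\pi$. Drop the shift $O(b/K)$ in $\tilde\nu(0)$, which only redefines $\omega_0$, and let
\begin{equation}
A=bK=\frac{F_0\Omega}{\omega_0}.
\end{equation}
Linearization about $\Theta=0$ gives $\ddot x=-x+A(x-X)$ and $\lambda\ddot X=A(x-X)$. The frequencies $z$ obey
\begin{equation}\label{char}
z^4-\left(1-A+\frac A\lambda\right)z^2+\frac A\lambda=0 .
\end{equation}
For $\Theta=\pi$, the sign of $A$ is reversed. The product of the two roots $z^2$ is then negative, so that equilibrium is always unstable.

For $\Theta=0$, the two roots $z^2$ are distinct and positive exactly when $1-A+A/\lambda>2\sqrt{A/\lambda}$. This is the same as $(1-\sqrt{A/\lambda})^2>A$. Hence {\it the central vortex is linearly stable if
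\begin{equation}\label{criterion}
\left|\sqrt{\frac{\omega_0}{F_0\Omega}}-\frac1{\sqrt\lambda}\right|>1,
\end{equation}
and exponentially unstable if the left side is less than 1.} The boundaries are
\begin{equation}\label{Omega12}
\Omega_1=\frac{\omega_0}{F_0}\frac{\lambda}{(1+\sqrt\lambda)^2},\qquad
\Omega_2=\frac{\omega_0}{F_0}\frac{\lambda}{(1-\sqrt\lambda)^2}.
\end{equation}
For $\lambda<1$, the vortex is unstable in the window $\Omega_1<\Omega<\Omega_2$. For $\lambda\ge1$, it is unstable for all $\Omega>\Omega_1$. Note that $\hbar\Omega_1/E_R$ is only of order $\Lambda/K^2$.

\subsection{locked orbits}

From here on, $\beta$ is fixed and $K$ is large. Introduce the slip velocity $s=-\nu y-V$ between the vortex and the stripes. Equations~(\ref{eom}) give the exact relation
\begin{equation}\label{radial}
u\dot u=-\beta y\sin\Theta,
\end{equation}
and therefore
\begin{equation}\label{slip}
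\dot\Theta=Ks+O(1),\qquad \dot s=\beta D\sin\Theta-\nu^2x+O(1/K),
\end{equation}
where
\begin{equation}\label{D}
D=\nu+\frac{y^2\nu'}{u}-\frac\gamma\lambda .
\end{equation}
Equation~(\ref{slip}) describes a fast pendulum with a slowly varying torque. It has a stable rest point throughout the region
\begin{equation}\label{region}
{\cal R}=\{{\bf u}:\ \nu^2|x|<\beta|D|\}.
\end{equation}
This point $\Theta_*({\bf u})$ is defined by $\beta D\sin\Theta_*=\nu^2x$ and $D\cos\Theta_*<0$. Setting $\Theta=\Theta_*$ and $s=0$ gives the locked equations
\begin{equation}\label{locked}
\dot x=-\nu y,\qquad \dot y=\nu x\left(1-\frac\nu D\right),
\end{equation}
which Sec.~\ref{persist} justifies. They imply
\begin{equation}\label{kappa}
\ddot x=\kappa\,x,\qquad \kappa=\frac{\gamma\nu^2}{\lambda D},
\end{equation}
and they conserve
\begin{equation}\label{h}
h=e(u)+\tfrac12\lambda\nu^2y^2,\qquad e'=-\gamma\nu u .
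\end{equation}
The Rabi frequency has dropped out. It determines only the size of $\cal R$.

For $\lambda<1$, Eq.~(\ref{h}) gives $h\approx h(0)-\frac12[x^2+(1-\lambda)y^2]$ near the center, and $\kappa(0)=-1/(1-\lambda)$. Thus {\it the small locked orbits are ellipses elongated along the stripes, with axis ratio $(1-\lambda)^{-1/2}$ and frequency $\omega_0/\sqrt{1-\lambda}$.}

For $\lambda>1$, the center is a saddle point with exponents $\pm\omega_0/\sqrt{\lambda-1}$. Moreover, Eq.~(\ref{hyp}) gives $D\ge1-1/\lambda>0$ everywhere. On any disk $u\le u_*<1$, the coefficient $\kappa$ then has a positive lower bound, and
\begin{equation}
\frac{d^2(x^2)}{dt^2}=2\nu^2y^2+2\kappa x^2\ge c\,u^2 .
\end{equation}
Suppose an orbit stays in the disk for all $t>0$. Then $d(x^2)/dt$ is bounded, so that $\int_0^\infty u^2dt<\infty$. Since the velocity is bounded, $u\to0$. Only the two incoming orbits of the saddle do this. Hence {\it for $\lambda>1$, every solution of Eq.~(\ref{locked}) leaves every disk $u\le u_*<1$ in finite time, apart from the center and the two orbits that end there.}

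The threshold has a simple interpretation. Near the center, $Gy_0$ is the momentum conjugate to $x_0$, and the energy is $-\frac12G\omega_0(x_0^2+y_0^2)$. A free vortex is therefore a particle of negative mass $-G/\omega_0$ on a potential hill, which is why it oscillates. Locking adds the mass $M_*$. For $\lambda>1$ the total is positive, and the vortex rolls off the hill.

With the TF profiles, the locked orbits are the explicit curves
\begin{equation}\label{curves}
w+\frac{\lambda y^2}{w^2}=2h .
\end{equation}
Since $|y|\le w\sqrt{2h/\lambda}$, they approach the edge only at the two points $(\pm1,0)$ on the Raman axis. The orbits that emerge from the center have $2h=1$, so that
\begin{equation}\label{sep}
|x|=u\sqrt{1-w^2/\lambda},\qquad |y|=\frac{uw}{\sqrt\lambda},\qquad |\dot x|=\frac{u}{\sqrt\lambda}.
\end{equation}
By Eq.~(\ref{region}), they lie in $\cal R$ as long as
\begin{equation}\label{hold}
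u\sqrt{1-w^2/\lambda}<\beta w\left[1+w(2-3w)/\lambda\right].
\end{equation}
For large $\beta$, this holds until $w\approx1/\beta$, close to the edge.

\subsection{persistence of the lock}\label{persist}

Let $\bar{\bf u}(t)$ be a solution of Eq.~(\ref{locked}) that lies in $\cal R$ for $0\le t\le T$. {\it There are constants $c$ and $C$, depending on this orbit, such that for large $K$ every solution of Eq.~(\ref{eom}) with initial data
\begin{equation}\label{init}
|{\bf u}-\bar{\bf u}|\le c,\qquad |\Theta-\Theta_*({\bf u})|\le c,\qquad |s|\le cK^{-1/2}
\end{equation}
obeys
\begin{equation}\label{shadow}
|{\bf u}(t)-\bar{\bf u}(t)|\le C\left(|{\bf u}(0)-\bar{\bf u}(0)|+K^{-1/2}\right),\qquad 0\le t\le T .
\end{equation}}

To prove this, choose a compact neighborhood ${\cal N}\subset{\cal R}$ of the orbit, and let $\vartheta=\Theta-\Theta_*({\bf u})$. While ${\bf u}\in{\cal N}$, Eq.~(\ref{eom}) gives
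\begin{equation}\label{thetadot}
\dot\vartheta=Ks+a({\bf u},\Theta),
\end{equation}
where $a$ and its first derivatives are bounded uniformly in $K$. Since $\dot{\bf u}=O(1)$ and $\dot\Theta=\dot\vartheta+O(1)$, differentiation and Eq.~(\ref{slip}) give
\begin{equation}
\ddot\vartheta=-K\,\partial_\vartheta P+O(1+|\dot\vartheta|),
\end{equation}
with
\begin{equation}
P(\vartheta,{\bf u})=\beta D\left[\cos(\Theta_*+\vartheta)-\cos\Theta_*+\vartheta\sin\Theta_*\right].
\end{equation}
At $\vartheta=0$, both $P$ and $\partial_\vartheta P$ vanish for every $\bf u$, and $\partial_\vartheta^2P=-\beta D\cos\Theta_*>0$. Thus there is a fixed $\vartheta_1>0$ such that, for $|\vartheta|\le\vartheta_1$, the function $P$ lies between two positive multiples of $\vartheta^2$ and $\bm\nabla_{\bf u}P=O(\vartheta^2)$.

In this range, the pendulum energy $W=\dot\vartheta^2/(2K)+P$ satisfies
\begin{equation}
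\dot W=O\!\left(\frac{|\dot\vartheta|+\dot\vartheta^2}{K}\right)+\dot{\bf u}\cdot\bm\nabla_{\bf u}P
\le C\left(W+\frac1K\right).
\end{equation}
Hence $W(t)\le[W(0)+1/K]e^{CT}$, where $W(0)=O(c^2+1/K)$ by Eq.~(\ref{init}). For small $c$ and large $K$, this prevents $|\vartheta|$ from reaching $\vartheta_1$. Equation~(\ref{thetadot}) then gives $s=O(K^{-1/2})$.

Next let $Y=y+s/D$. The terms in $\sin\Theta$ cancel in its derivative:
\begin{equation}
\dot Y=\nu x-\frac{\nu^2x}{D}+O\!\left(|s|+\frac1K\right).
\end{equation}
Because $Y-y=O(K^{-1/2})$, the pair $(x,Y)$ obeys Eq.~(\ref{locked}) with an error $O(K^{-1/2})$. Gronwall's inequality gives Eq.~(\ref{shadow}) up to the first exit from $\cal N$. For sufficiently small $c$ and large $K$, that same estimate excludes an exit before time $T$, which completes the proof.

\subsection{fraction of ejected orbits}

Consider an ensemble of initial states $(x,y,V,\Theta)$ with $u\le u_1$ and a bounded probability density that is independent of $K$. Let $p$ be the probability that the vortex reaches a radius $u_*$ by time $T$, where $u_1<u_*<1$. The following upper bound adapts the standard mean estimate for passage through resonance, due to Neishtadt~\cite{Arno06}.

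Set $\sigma=K^{-1/2}$ and $\zeta(s)=s/(s^2+\sigma^2)$, so that $|\zeta|\le1/(2\sigma)$ and $|\zeta'|\le1/(s^2+\sigma^2)$. The quantity
\begin{equation}
Q=u^2-\frac{2\beta y}{K}\,\zeta(s)\cos\Theta
\end{equation}
differs from $u^2$ by $O(\sigma)$. Both $\dot s$ and $d(\beta y)/dt$ are bounded for $u\le u_*$. Equations~(\ref{radial}) and (\ref{slip}) therefore give
\begin{equation}
\dot Q=-2\beta y\,(1-s\zeta)\sin\Theta+O\!\left(\frac{|\zeta|+|\zeta'|}{K}\right),
\end{equation}
and hence
\begin{equation}\label{Qdot}
|\dot Q|\le C\left(\sigma+\frac{\sigma^2}{s^2+\sigma^2}\right).
\end{equation}

Stop each orbit when it reaches $u_*$. Because the flow preserves $\gamma\,dx\,dy\,dV\,d\Theta$, the density of the remaining orbits stays bounded at all times. At fixed $(x,y,\Theta)$, the integral of $\sigma^2/(s^2+\sigma^2)$ over $V$ equals $\pi\sigma$. The ensemble mean of $|\dot Q|$ is thus at most $C\sigma$, and
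\begin{equation}\label{mean}
\Big\langle\max_{t\le T}\big|u^2(t)-u^2(0)\big|\Big\rangle\le C(1+T)K^{-1/2}.
\end{equation}
Here $C$ is independent of $T$. Division by $u_*^2-u_1^2$ bounds $p$, for every $\lambda$ and $b$.

For the lower bound, let $\lambda>1$ and suppose that the lock is strong enough that
\begin{equation}\label{strong}
\beta\,(1-1/\lambda)>\nu^2u\qquad\hbox{for } u\le u_* .
\end{equation}
Then $\cal R$ contains a disk of radius slightly greater than $u_*$. Start a locked orbit at $\bar{\bf u}(0)=(x_1,0)$, with $0<x_1<u_1$. By Eq.~(\ref{kappa}), its coordinate $x$ grows at an increasing rate, so the orbit passes beyond $u_*$ by some time $T_0$. Suppose also that the ensemble density has a positive lower bound near the state ${\bf u}=(x_1,0)$, $V=0$, $\Theta=\Theta_*$.

The initial data (\ref{init}) then have probability at least a constant times $K^{-1/2}$. For small $c$ and large $K$, Eq.~(\ref{shadow}) shows that all of them reach $u_*$. Thus {\it under these conditions, for $T\ge T_0$ and large $K$,
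\begin{equation}\label{fraction}
\frac{c}{\sqrt{k_0R}}\le p\le\frac{C(1+T)}{\sqrt{k_0R}} .
\end{equation}}

Ejection does occur, but it affects a vanishing fraction of a broad ensemble. By Eq.~(\ref{mean}), a typical orbit stays close to a circle centered on the trap. In contrast, the tilt in the variational energy of Ref.~\cite{Fett14} has relative size $\epsilon^2K^2/\Lambda\sim b^2\Lambda$, which does not vanish in this limit.

\subsection{equal circulations}

The same theory applies to a vortex with unit circulation in both components, provided that the two cores stay bound, as expected for attractive $g_{12}$. The factor $e^{-i\alpha}$ is now absent from Eq.~(\ref{core}), and $f_1=f_2=f$. After a constant shift of $X$, Eq.~(\ref{PN}) holds with $F$ replaced by
\begin{equation}
F_{11}=q^2\int_0^\infty\rho\,d\rho\,(1-f^2)J_0(q\rho).
\end{equation}
The coefficient $G$ doubles and $M_*$ is unchanged. All the results of this section carry over with $\lambda=\frac12\Lambda(v_R/c_s)^2$ and $\beta=F_{11}\Omega/(2K\omega_0)$. In particular, equal circulation does not guarantee uniform precession in the stripe phase.

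\section{Discussion and Conclusions}

In the stripe phase, weak Raman coupling acts on a half-quantum vortex through its core and connects it to the sliding mode of the whole cloud. The outcome depends on $\lambda=\Lambda(v_R/c_s)^2$. A locked vortex near the center precesses on an ellipse for $\lambda<1$ and is driven outward along the Raman axis for $\lambda>1$. The vortex energy is then converted into population imbalance, a process absent from any description with fixed populations.

Equation~(\ref{fraction}) indicates that a thermal quench, as proposed in Ref.~\cite{Fett15}, would rarely produce an ejected vortex in a large condensate. Phase imprinting is more favorable. A vortex placed on the Raman axis in a balanced mixture has $s=0$. For a random stripe phase, it satisfies Eq.~(\ref{init}) with a probability that stays finite as $K\to\infty$.

The locked motion can be detected without imaging the core, because Eq.~(\ref{pol}) ties the imbalance to the vortex velocity. On the outgoing orbit (\ref{sep}),
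\begin{equation}
\frac{|N_1-N_2|}{N}=\sqrt{8\Lambda}\;\frac{\xi_s}{R}\,u,
\end{equation}
independent of both $\Omega$ and $k_0$.

As an example, take $g_{12}=0$, $R=100\,\xi_s$ and $v_R=0.6\,c_s$. Equations~(\ref{log}) and (\ref{Pade}) give $K\approx85$, $\lambda\approx1.7$, $F_0\approx0.66$ and $M_*\approx0.7NM$. The central vortex is then unstable above $\hbar\Omega_1\approx2\times10^{-3}E_R$. At $\hbar\Omega=0.2E_R$, however, $b$ is only about $0.3$, and the lock fails well inside the cloud. Transport over most of the radius at this Rabi frequency requires $K\sim10^3$.

The analysis has definite limits. The results of Sec.~\ref{dynamics} are proved for Eqs.~(\ref{eom}), whereas the reduction from the GP equation is a perturbation expansion with estimated errors. I have followed the vortex to a prescribed radius $u_*<1$, under condition (\ref{strong}), and have not described its release from the lock or its passage through the surface layer. Over very many periods, spin-wave emission can also move an unlocked vortex outward.

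The theory requires a smooth trap, since a sharp wall would itself pin the stripes. It also requires $q\xi_s\lesssim1$, which excludes the nearly spin-independent interactions of the original $^{87}$Rb experiment~\cite{Lin11}. Systems with reduced $g_{12}$~\cite{Li17,Chis24}, combined with a small angle between the Raman beams, are better suited to test the threshold at $\lambda=1$.

\begin{thebibliography}{99}
\bibitem{Fett15} A.~L.~Fetter, Vortex dynamics in a spin-orbit coupled Bose-Einstein condensate, arXiv:1504.01314 (2015).
\bibitem{Lin11} Y.-J.~Lin, K.~Jim\'enez-Garc\'{\i}a, and I.~B.~Spielman, Spin-orbit-coupled Bose-Einstein condensates, Nature {\bf 471}, 83 (2011).
\bibitem{Fett14} A.~L.~Fetter, Vortex dynamics in spin-orbit coupled Bose-Einstein condensates, Phys.\ Rev.\ A {\bf 89}, 023629 (2014).
\bibitem{Ho11} T.-L.~Ho and S.~Zhang, Bose-Einstein condensates with spin-orbit interaction, Phys.\ Rev.\ Lett.\ {\bf 107}, 150403 (2011).
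\bibitem{Li12} Y.~Li, L.~P.~Pitaevskii, and S.~Stringari, Quantum tricriticality and phase transitions in spin-orbit coupled Bose-Einstein condensates, Phys.\ Rev.\ Lett.\ {\bf 108}, 225301 (2012).
\bibitem{Li17} J.-R.~Li {\it et al.}, A stripe phase with supersolid properties in spin-orbit-coupled Bose-Einstein condensates, Nature {\bf 543}, 91 (2017).
\bibitem{Chis24} C.~S.~Chisholm {\it et al.}, Probing supersolidity through excitations in a spin-orbit-coupled Bose-Einstein condensate, arXiv:2412.13861 (2024).
\bibitem{Geie21} K.~T.~Geier, G.~I.~Martone, P.~Hauke, and S.~Stringari, Exciting the Goldstone modes of a supersolid spin-orbit-coupled Bose gas, Phys.\ Rev.\ Lett.\ {\bf 127}, 115301 (2021).
\bibitem{Geie23} K.~T.~Geier, G.~I.~Martone, P.~Hauke, W.~Ketterle, and S.~Stringari, Dynamics of stripe patterns in supersolid spin-orbit-coupled Bose gases, Phys.\ Rev.\ Lett.\ {\bf 130}, 156001 (2023).
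\bibitem{Kasa15} K.~Kasamatsu, Dynamics of quantized vortices in Bose-Einstein condensates with laser-induced spin-orbit coupling, Phys.\ Rev.\ A {\bf 92}, 063608 (2015).
\bibitem{Jian11} C.-M.~Jian and H.~Zhai, Paired superfluidity and fractionalized vortices in spin-orbit coupled bosons, arXiv:1105.5700 (2011).
\bibitem{Skry00} D.~V.~Skryabin, Instabilities of vortices in a binary mixture of trapped Bose-Einstein condensates: Role of collective excitations with positive and negative energies, Phys.\ Rev.\ A {\bf 63}, 013602 (2000).
\bibitem{Peie40} R.~Peierls, The size of a dislocation, Proc.\ Phys.\ Soc.\ {\bf 52}, 34 (1940); F.~R.~N.~Nabarro, Dislocations in a simple cubic lattice, Proc.\ Phys.\ Soc.\ {\bf 59}, 256 (1947).
\bibitem{Hock21} B.~J.~Hocking, H.~S.~Ansell, R.~D.~Kamien, and T.~Machon, The topological origin of the Peierls-Nabarro barrier, arXiv:2103.02055 (2021).
\bibitem{Poli23} E.~Poli {\it et al.}, Glitches in rotating supersolids, Phys.\ Rev.\ Lett.\ {\bf 131}, 223401 (2023).
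\bibitem{Rich21} A.~Richaud, V.~Penna, and A.~L.~Fetter, Dynamics of massive point vortices in a binary mixture of Bose-Einstein condensates, Phys.\ Rev.\ A {\bf 103}, 023311 (2021).
\bibitem{Yoo24} C.-D.~Yoo and A.~T.~Dorsey, Vortex dynamics in two-dimensional supersolids, arXiv:2409.04865 (2024).
\bibitem{Cald17} L.~Calderaro, A.~L.~Fetter, P.~Massignan, and P.~Wittek, Vortex dynamics in coherently coupled Bose-Einstein condensates, Phys.\ Rev.\ A {\bf 95}, 023605 (2017).
\bibitem{Kats83} T.~Katsouleas and J.~M.~Dawson, Unlimited electron acceleration in laser-driven plasma waves, Phys.\ Rev.\ Lett.\ {\bf 51}, 392 (1983).
\bibitem{Neis06} A.~I.~Neishtadt and A.~A.~Vasiliev, Destruction of adiabatic invariance at resonances in slow-fast Hamiltonian systems, arXiv:nlin/0511050 (2005).
\bibitem{Fett09} A.~L.~Fetter, Rotating trapped Bose-Einstein condensates, Rev.\ Mod.\ Phys.\ {\bf 81}, 647 (2009).
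\bibitem{Arno06} V.~I.~Arnold, V.~V.~Kozlov, and A.~I.~Neishtadt, {\it Mathematical Aspects of Classical and Celestial Mechanics}, 3rd ed.\ (Springer, Berlin, 2006), Chap.~6.
\end{thebibliography}

\end{document}
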